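\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Screening Costs and Optimal Regret in Bandits\\ with Infinitely Many Arms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anyone with an unlimited supply of untested options has to decide how long to give each one before moving on. Is it better to drop an option after a few disappointing results, and risk losing one of the rare excellent ones? Or to be patient, and pay for many mediocre ones? The standard model of this trade-off is the bandit problem with infinitely many arms, in which a new arm is within $x$ of the best possible mean with probability of order $x^\beta$. Since the work of Wang, Audibert and Munos in 2008, the optimal regret has been known only up to logarithmic factors, except in models where the best arms are nearly free of noise.

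We close these gaps for every $\beta$. The optimal regret over $n$ rounds has order $\sqrt n$ when $\beta<1$, order $n^{\beta/(\beta+1)}$ when $\beta>1$, and order $\sqrt{n\ln n\ln\ln n}$ in the central case $\beta=1$, which includes uniformly distributed means. For Bernoulli and Gaussian rewards and $\beta\ge1$ we also find the leading constant. At $\beta=1$ the optimal regret is asymptotic to $\sigma\sqrt{2n\ln n\ln\ln n}$, where $\sigma^2>0$ is the variance of a best arm. Finally, we determine the exact cost of not knowing the horizon, and in doing so prove a conjecture of Bonald and Prouti\`ere.
\end{abstract}

\section{Introduction}

In many sequential decision problems there are far more options than could ever be tried: applicants for a position, compounds in a library, items to recommend. Berry, Chen, Zame, Heath and Shepp~\cite{berry} modeled such situations as a bandit problem in which new arms can be drawn at will from a fixed reservoir. Their model has since been studied for cumulative regret~\cite{wang,bonald,chan,bayati,deheide} and for the selection of a single good arm~\cite{carpentier,gong}.

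The sharp results on cumulative regret share a special feature. They concern reservoirs, such as Bernoulli arms with means uniform on $[0,1]$, in which the best arms almost never produce a bad outcome. One early failure is then enough to dismiss an arm, and the optimal regret in this example is asymptotic to $\sqrt{2n}$~\cite{berry,bonald}. If the means are instead uniform on $[0,\frac12]$, or the rewards are Gaussian, even the order of the optimal regret has been unknown. Three considerations now interact:
\begin{itemize}
\item[(i)] An arm that falls short of the best by $x$ takes about $1/x^2$ pulls to recognize, so weak arms reveal themselves on many different time scales.
\item[(ii)] On each of these scales a good arm may be dismissed by mistake, and it is useful only if it survives all of them.
\item[(iii)] The cost of examining arms must be balanced against the quality of the arm that is finally kept.
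\end{itemize}
We show that (i) and (ii) can be summarized by one quantity, the \emph{screening cost}. Evaluating it and then optimizing (iii) gives the optimal regret.

\paragraph{Formulating the model.}
A \emph{reservoir} is a probability law on reward distributions. Arms $1,2,\dots$ are drawn from it independently, and the rewards of an arm are independent samples from its distribution. Let $\mu^*$ be the essential supremum of the mean of an arm. The \emph{gap} of an arm with mean $\mu$ is $\Delta=\mu^*-\mu$, and we write $F(x)=\P(\Delta\le x)$.

In round $t$ a possibly randomized policy pulls an arm $A_t$ and observes its reward. It may return to any earlier arm or open the next new one. Its \emph{regret} after $n$ rounds is
\[
R_n=\E\sum_{t=1}^n\Delta_{A_t},
\]
where the expectation includes the draw of the arms. We write $R_n^*$ for the infimum of $R_n$ over all policies, which may depend on $n$ and on the reservoir. We always assume $\Delta\le1$, and we consider two classes of reservoirs.
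\begin{itemize}
\item A reservoir is \emph{$\beta$-regular}, for $\beta>0$, if $c_1x^\beta\le F(x)\le c_2x^\beta$ on $[0,1]$ and every arm satisfies $\E e^{\theta(X-\mu)}\le e^{v\theta^2/2}$ for all real $\theta$. Here $c_1,c_2,v$ are positive constants. Rewards in $[0,1]$, the setting of~\cite{wang}, satisfy the second condition with $v=\frac14$.
\item A reservoir is \emph{parametric} if $F(x)\sim\alpha x^\beta$ as $x\downarrow0$ for some $\alpha,\beta>0$, and its arms are either all Bernoulli or all Gaussian with a common positive variance. Such a reservoir is $\beta$-regular. Let $\sigma^2$ be the variance of an arm with mean $\mu^*$. The reservoir is \emph{noisy} if $\sigma>0$. The remaining, \emph{noiseless}, case consists of Bernoulli arms with $\mu^*=1$.
\end{itemize}
Throughout, $\gamma=\beta/(\beta+1)$.

\paragraph{Overview of Results.}
We first determine the order of the regret. Define
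\[
\rho_\beta(n)=\begin{cases}
\sqrt n&\text{if }\beta<1,\\
\sqrt{n\ln n\ln\ln n}&\text{if }\beta=1,\\
n^{\gamma}&\text{if }\beta>1.
\end{cases}
\]
A policy that knows only $\beta$ and $v$ has regret $O(\rho_\beta(n))$ on every $\beta$-regular reservoir (Theorem~\ref{thm:ucb}). Conversely, on every noisy parametric reservoir the regret is $\Omega(\rho_\beta(n))$, even for policies that know the reservoir (Corollary~\ref{cor:main}).

Our main result, Theorem~\ref{thm:main}, gives the leading constant for noisy parametric reservoirs with $\beta\ge1$:
\[
R_n^*\sim\sigma\sqrt{2n\ln n\ln\ln n}\quad(\beta=1),
\qquad
R_n^*\sim\Big(\frac{(\beta+1)\kappa_\infty}{\alpha}\Big)^{1/(\beta+1)}n^\gamma\quad(\beta>1).
\]
Here $\kappa_\infty\in(0,\infty)$ is the value of a stopping problem for a single arm. For example, for Bernoulli arms with means uniform on $[a,b]$, where $b<1$, the optimal regret is asymptotic to $\sqrt{2b(1-b)\,n\ln n\ln\ln n}$, whatever the value of $a$.

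In Appendix~\ref{app:anytime} we consider policies that do not know $n$. For the same reservoirs, we show that this raises the leading constant by a factor of exactly $(1+1/\beta)^\gamma$. The lower bound also applies to noiseless reservoirs. For Bernoulli arms with means uniform on $[0,1]$ it gives $\limsup R_n/\sqrt n\ge2$ for every policy. Bonald and Prouti\`ere~\cite{bonald} constructed policies that approach the constant $2$ and conjectured that it is optimal.

\paragraph{Further Related Work.}
The closest work is that of Wang, Audibert and Munos~\cite{wang}. They run an upper confidence bound (UCB) policy on a random sample of arms, and obtain regret $\max\{\sqrt n,n^\gamma\}$ up to logarithmic factors, together with a lower bound of order $n^\gamma$. Bayati et al.~\cite{bayati} study the analogous problem with a large finite number of arms. For $\beta=1$ their bounds for general sub-Gaussian rewards are $\Omega(\sqrt n)$ and $O(\sqrt n\ln^2n)$. For $\beta<1$, a worst-case lower bound of order $\sqrt n$ can be deduced from the results of Carpentier and Valko~\cite{carpentier} on simple regret; we include a short proof that applies to each noisy parametric reservoir.

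Sharp constants were obtained by Berry et al.~\cite{berry} and Bonald and Prouti\`ere~\cite{bonald} for noiseless Bernoulli reservoirs. Chan and Hu~\cite{chan} extended them to other rewards that never exceed $\mu^*$. Our formula for $\beta>1$ has the same shape as theirs, with $\kappa_\infty$ in place of the expected size of an arm's first loss. The balance between searching and exploiting in Section~\ref{sec:limit} is also the one found in these papers.

The policy in Section~\ref{sec:unknown} takes from~\cite{wang} both subsampling and the idea that confidence bounds can be narrow when there are many good arms. The observation that it suffices for one good arm never to be underestimated is also used in~\cite{bayati,deheide}. Confidence bounds of iterated-logarithm width go back to Darling and Robbins~\cite{darling}, and were used for bandits by Jamieson et al.~\cite{jamieson}.

\section{The Screening Cost and its Properties}\label{sec:prelim}

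We begin with a single arm, with rewards $X_1,X_2,\dots$, and put $S_k=\sum_{s\le k}(\mu^*-X_s)$. Given the arm, $S_k$ has mean $k\Delta$. The sub-Gaussian maximal inequality states that, conditionally on the arm and for either choice of sign,
\begin{equation}\label{eq:subg}
\P\Big(\max_{s\le k}\pm(S_s-s\Delta)\ge u\Big)\le e^{-u^2/(2vk)}\qquad(u>0).
\end{equation}
The bound $F(x)\le c_2x^\beta$ holds for all $x>0$. Summing over the intervals $(jw,(j+1)w]$ therefore gives, uniformly in $w>0$,
\begin{equation}\label{eq:moment}
\E\big[\Delta e^{-\Delta^2/w^2}\big]=O(w^{\beta+1}).
\end{equation}

A \emph{stopping rule} is a stopping time $\tau\in\{0,1,\dots,\infty\}$ for the rewards of the arm, which may also use a random seed independent of the arm. For a parametric reservoir, $\P_x$ and $\E_x$ refer to an arm with gap $x$; in particular, $\P_0$ refers to an arm with mean $\mu^*$. Without a subscript, the gap has distribution $F$. Let $N_i(t)$ be the number of pulls of arm $i$ in the first $t$ rounds.

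\begin{claim}\label{clm:stop}
For every policy and all $i,t$, the count $N_i(t)$ is a stopping rule for arm $i$.
\end{claim}
\begin{proof}
Take as the seed the randomness of the policy together with the reward sequences of all other arms. The seed and the first $k$ rewards of arm $i$ determine whether it is pulled a $(k+1)$st time by round $t$.
\end{proof}

We will compare different gaps using the following standard facts. For a noisy parametric reservoir and $x,y\to0$, the log-likelihood ratio $\ln(d\P_y/d\P_x)$ of one reward has, under $\P_x$, mean $-(1+o(1))(x-y)^2/(2\sigma^2)$ and variance $O((x-y)^2)$. Also $\E_0[(d\P_x/d\P_0)^2]=1+O(x^2)$ for one reward. These follow by Taylor expansion. By Pinsker's inequality, the laws of $k$ rewards under $\P_x$ and $\P_0$ are at total variation distance
\begin{equation}\label{eq:tv}
O(x\sqrt k).
\end{equation}
For a noiseless reservoir this distance is at most $kx$. Finally, let $d(x)$ be the Kullback--Leibler divergence of one reward under $\P_x$ from one under $\P_0$. Suppose that $\tau$ is a bounded stopping rule, and that an event determined by time $\tau$ has probability $a$ under $\P_x$ and $b$ under $\P_0$. Then
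\begin{equation}\label{eq:kl}
d(x)\,\E_x\tau\ \ge\ a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b}\ \ge\ a\Big(\ln\frac ab-1\Big).
\end{equation}
The first inequality is~\cite[Lemma 1]{kaufmann}, and the second uses $(1-a)\ln(1-a)\ge-a$.

A rule for examining arms should spend little on a typical arm and be likely to keep a perfect one. The next definition measures both at once.

\begin{definition}
The \emph{screening costs} of a parametric reservoir are
\[
\kappa(m)=\inf_{\tau\le m}\frac{\E[\Delta\tau]}{\P_0(\tau=m)}\quad(m\ge1),
\qquad
\kappa_\infty=\inf_\tau\frac{\E[\Delta\tau]}{\P_0(\tau=\infty)},
\]
where the infima are over stopping rules for which the denominator is positive.
\end{definition}

The event $\{\tau\ge1\}$ depends only on the seed, so
\begin{equation}\label{eq:first}
\E[\Delta\tau]\ge\E\Delta\cdot\P(\tau\ge1),
\end{equation}
and $\E\Delta>0$ because $F(0)=0$. Conditioning the seed on this event changes neither ratio, so in the definition we may assume $\tau\ge1$.

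For real $n\ge3$ let
\[
\lambda_n=\begin{cases}
1&\text{for a noiseless reservoir,}\\
\kappa_\infty&\text{for a noisy reservoir with }\beta>1,\\
\alpha\sigma^2\ln n\ln\ln n&\text{for a noisy reservoir with }\beta=1.
\end{cases}
\]

\begin{proposition}\label{prop:cost}
In each of these three cases, $0<\lambda_m<\infty$ and $\kappa(m)\ge(1-o(1))\lambda_m$ as $m\to\infty$.
\end{proposition}

The first two cases are proved in Appendix~\ref{app:cost}. The third is the source of the factor $\ln n\ln\ln n$, and we prove it in Subsection~\ref{sub:abandon}.

\paragraph{Connections to Tests of Power One.}
A rule that stops almost surely for every positive gap, but has a positive probability of never stopping under $\P_0$, is a test of power one. Farrell~\cite{farrell} showed that such a test needs order $x^{-2}\ln\ln(1/x)$ samples along some sequence of gaps $x\to0$. The reason is that its error probability has to be divided among the time scales. The same idea underlies the gap entropy of Chen and Li~\cite{chen}, and we use it in Subsection~\ref{sub:abandon}. Our setting requires a version that holds at almost all scales up to a finite horizon, with the sharp constant, and for rules whose probability of keeping a perfect arm may tend to zero.

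\section{Analyzing the Regret with an Unknown Reservoir}\label{sec:unknown}

Before studying constants, we show that the rate $\rho_\beta(n)$ can be achieved without knowing $\mu^*$ or the form of the rewards. Let $J=\lfloor\log_2n\rfloor$. For $0\le j\le J$ and $2^j\le s<2^{j+1}$, put
\[
\ell_j=2\ln\big(3+\min\{j,J-j\}\big),\qquad w(s)=\sqrt{4v\ell_j/s}.
\]
The policy opens $K$ arms and pulls each once. After that it always pulls one of these arms with the largest \emph{index}, where an arm with $s$ pulls and average reward $\bar X_s$ has index $\bar X_s+w(s)$. The factors $\ell_j$ are smallest at the two ends of the range of scales. This is because most of the exploration cost is paid on short scales when $\beta>1$, and on long scales when $\beta<1$.

\begin{theorem}\label{thm:ucb}
With $K=\lceil(n/\rho_\beta(n))^\beta\rceil$, this policy has $R_n=O(\rho_\beta(n))$ on every $\beta$-regular reservoir. The implied constant depends only on $\beta,v,c_1,c_2$.
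\end{theorem}
\begin{proof}
We may assume that $n$ is large, so that $K\le n$. Call an arm with mean $\mu$ \emph{optimistic} if $\bar X_s+w(s)\ge\mu$ for all $s\le n$. A violation with $2^j\le s<2^{j+1}$ requires $S_s-s\Delta\ge\sqrt{4v\ell_j2^j}$. By~\eqref{eq:subg}, the probability of such a violation is at most $e^{-\ell_j}$. Since $\sum_je^{-\ell_j}\le2\sum_{i\ge3}i^{-2}<\frac45$, each arm is optimistic with probability at least $\frac15$, whatever its distribution.

Let $D$ be the smallest gap of an optimistic arm among the $K$, with $D=1$ if there is none. Then $\P(D>x)\le(1-F(x)/5)^K\le e^{-c_1Kx^\beta/5}$ for $x<1$, so $\E D=O(K^{-1/\beta})$. Pulls of arms with gap at most $2D$ contribute at most $2n\,\E D$ to the regret.

Suppose that an arm with mean $\mu$ and gap $\Delta>2D$ is chosen when it has $s\ge1$ pulls. Its index is then at least $\mu^*-D>\mu+\Delta/2$. Hence either $\Delta<4w(s)$ or $\bar X_s-\mu>\Delta/4$. By~\eqref{eq:subg} and~\eqref{eq:moment}, arms with gap above $2D$ contribute at most
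\[
K+K\sum_{s\le n}\Big(\E[\Delta;\,\Delta<4w(s)]+\E\big[\Delta e^{-s\Delta^2/(32v)}\big]\Big)
=O\Big(K\sum_{s\le n}w(s)^{\beta+1}\Big).
\]
It follows that
\[
R_n=O\big(nK^{-1/\beta}+KW\big),\qquad W=\sum_{j=0}^J2^{j(1-\beta)/2}\,\ell_j^{(\beta+1)/2}.
\]
The first term is at most $\rho_\beta(n)$. For the second there are three cases.
\begin{itemize}
\item If $\beta>1$, then $\ell_j\le2\ln(3+j)$ gives $W=O(1)$, and $K=\lceil n^\gamma\rceil$.
\item If $\beta=1$, then $W=O(\ln n\ln\ln n)$, and $K=\lceil\sqrt{n/(\ln n\ln\ln n)}\,\rceil$.
\item If $\beta<1$, then $\ell_j\le2\ln(3+J-j)$ gives $W=O(n^{(1-\beta)/2})$, and $K=\lceil n^{\beta/2}\rceil$.
\end{itemize}
In each case $KW=O(\rho_\beta(n))$.
\end{proof}

Restarting the policy on blocks of lengths $4,8,16,\dots$ gives the same order without knowledge of $n$. For $\beta<1$, the matching lower bound expresses the fact that gaps of order $1/\sqrt n$ cannot be told apart.

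\begin{proposition}\label{prop:sqrt}
Every noisy parametric reservoir has $R_n^*=\Omega(\sqrt n)$.
\end{proposition}
\begin{proof}
Let $h=1/\sqrt n$, let $x,y\in[0,2h]$, and let $\tau\le n$ be a stopping rule that is not almost surely zero. Let $Z_k$ be the log-likelihood ratio of $\P_y$ to $\P_x$ on $k$ rewards. Under $\P_x$ we have $Z_k=-kd+Y_k$, where $d=O(1/n)$ and $Y_k$ is a centered random walk whose steps have variance $O(1/n)$. Now $\E_x\tau^2\le n\E_x\tau$, and $\E_xY_\tau^2=O(\E_x\tau/n)$ by Wald's second identity. The Cauchy--Schwarz inequality thus gives $\E_x[\tau Z_\tau]\ge-C\,\E_x\tau$ for a constant $C$. By Jensen's inequality,
\[
\E_y\tau=\E_x[\tau e^{Z_\tau}]\ge\E_x\tau\cdot\exp\Big(\frac{\E_x[\tau Z_\tau]}{\E_x\tau}\Big)\ge e^{-C}\,\E_x\tau.
\]
Since $F(2h)-F(h)\sim(2^\beta-1)F(h)$, it follows that $\E[\tau;\Delta\le h]\le C'\,\E[\tau;\Delta>h]$ for a constant $C'$. Apply this to $\tau=N_i(n)$ and sum over $i$, to get $n\le(1+C')R_n/h$.
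\end{proof}

\section{Analyzing the Long-Horizon Limit}\label{sec:limit}

In this section the reservoir is parametric, and is either noiseless or noisy with $\beta\ge1$. Implied constants may depend on the reservoir. The natural scale for the gap of the arm that is finally kept is
\begin{equation}\label{eq:scale}
\eps_n=\Big(\frac{\lambda_n}{\alpha n}\Big)^{1/(\beta+1)},
\qquad\text{so that}\qquad
\frac{\lambda_n}{\alpha\eps_n^\beta}=n\eps_n .
\end{equation}
We will show that $R_n^*\sim(\beta+1)^{1/(\beta+1)}n\eps_n$ in the noisy case.

The intuition is as follows. Suppose that we search until we find an arm with gap at most $z\eps_n$. The search costs about $\lambda_n/F(z\eps_n)$, and the arm found has mean gap about $\gamma z\eps_n$. The total is $n\eps_n(z^{-\beta}+\gamma z)$, which we can minimize over $z$. To see where $\lambda_n$ comes from when $\beta=1$, note that a good arm must survive about $\ln n$ time scales. We can therefore afford an error probability of about $1/\ln n$ on each. At this level of confidence, dismissing an arm with gap $x$ takes $2\sigma^2x^{-2}\ln\ln n$ pulls. The average cost per arm is then
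\[
\int_{1/\sqrt n}^1x\cdot\frac{2\sigma^2\ln\ln n}{x^2}\,\alpha\,dx=\alpha\sigma^2\ln n\ln\ln n .
\]

The proof has four parts. Subsection~\ref{sub:abandon} shows that no rule screens a single arm more cheaply. Subsection~\ref{sub:all} extends this to arbitrary policies, which may interleave arms and return to old ones. Subsection~\ref{sub:search} constructs the search, and Subsection~\ref{sub:finish} combines the bounds.

\subsection{How quickly can a weak arm be abandoned?}\label{sub:abandon}

The following lemma is the third case of Proposition~\ref{prop:cost}.

\begin{lemma}\label{lem:critical}
For a noisy parametric reservoir with $\beta=1$, we have $\kappa(m)\ge(1-o(1))\,\alpha\sigma^2\ln m\ln\ln m$.
\end{lemma}
\begin{proof}
Let $1\le\tau\le m$ be a stopping rule, and put $p=\P_0(\tau=m)$ and $L=\ln m$. All estimates below are uniform in $\tau$. If $p<\E\Delta/L^2$, then $\E[\Delta\tau]\ge pL^2$ by~\eqref{eq:first}, which is more than we need. So assume that $p\ge\E\Delta/L^2$.

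We first divide time into blocks, and show that in most of them a perfect arm is rarely abandoned. Let $Q=\lceil e^{(\ln L)^2}\rceil$ and $J=\lfloor L/\ln Q\rfloor$. Put $t_j=Q^j$, so that $t_J\le m$. Define
\[
p_j=\P_0(\tau\ge t_j)\quad(0\le j\le J),\qquad q_j=1-p_{j+1}/p_j\quad(0\le j<J).
\]
Then $p_j\ge p$, and for large $m$,
\[
\sum_jq_j\le\sum_j\ln(p_j/p_{j+1})\le\ln(1/p)\le3\ln L.
\]
Call $j$ \emph{quiet} if $q_j\le(\ln L)^2/J$. All but at most $3J/\ln L$ indices are quiet, and a quiet index has $q_j\le L^{-1+o(1)}$.

To block $j$ we assign the interval of gaps
\[
I_j=\big(L^4t_{j+1}^{-1/2},\ L^{-4}t_j^{-1/2}\big].
\]
These intervals are disjoint and lie in $(0,L^{-4}]$. We claim that, uniformly over quiet $j$ and $x\in I_j$,
\begin{equation}\label{eq:block}
x^2\,\E_x\tau\ge(1-o(1))\,2\sigma^2p\ln L .
\end{equation}
This is clear if $x^2\E_x\tau\ge L$. Otherwise Markov's inequality gives $\P_x(\tau\ge t_{j+1})\le L/(x^2t_{j+1})\le L^{-7}$. By~\eqref{eq:tv}, we also have $\P_x(\tau\ge t_j)=p_j+O(L^{-4})$. Since $p_j\ge\E\Delta/L^2$, the event $\{t_j\le\tau<t_{j+1}\}$ has probability $(1+o(1))p_j$ under $\P_x$. Under $\P_0$ its probability is $p_jq_j$. Hence~\eqref{eq:kl} yields $d(x)\E_x\tau\ge(1-o(1))p_j\ln L$. As $d(x)=(1+o(1))x^2/(2\sigma^2)$, this proves~\eqref{eq:block}.

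Finally, integration by parts gives
\begin{equation}\label{eq:parts}
\int_{(a,b]}\frac{F(dx)}x=\frac{F(b)}b-\frac{F(a)}a+\int_a^b\frac{F(x)}{x^2}\,dx .
\end{equation}
The endpoints of $I_j$ have ratio $\sqrt Q/L^8$, so $\int_{I_j}F(dx)/x=(\alpha/2+o(1))\ln Q$, uniformly in $j$. Summing over the quiet indices,
\[
\E[\Delta\tau]\ge(1-o(1))\,J\cdot\frac\alpha2\ln Q\cdot2\sigma^2p\ln L=(1-o(1))\,p\,\alpha\sigma^2L\ln L.\qedhere
\]
\end{proof}

\subsection{From One Arm to All Arms}\label{sub:all}

We next show that every policy faces the trade-off described at the start of the section. The number $z_t$ below can be read as the tolerance, in units of $\eps_n$, that the policy has paid for by round $t$.

\begin{lemma}\label{lem:trade}
Fix $C>0$. For every policy with $R_n\le Cn\eps_n$ there are numbers $z_1\ge\dots\ge z_n>0$ such that, for all $t\le n$,
\[
\frac{R_t}{n\eps_n}\ \ge\ z_t^{-\beta}+\frac\gamma n\sum_{s\le t}z_s-o(1).
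\]
The error tends to zero as $n\to\infty$, uniformly in $t$ and in the policy.
\end{lemma}
\begin{proof}
Write $\eps=\eps_n$ and $L=\ln n$. Let $m=\lfloor n/L^{10}\rfloor$ if the reservoir is noisy with $\beta=1$, and let $m=\lceil L\rceil$ otherwise. In both cases $\kappa(m)\ge(1-o(1))\lambda_n$ by Proposition~\ref{prop:cost}. Call a pull \emph{early} if it is among the first $m$ pulls of its arm, and \emph{late} otherwise. We bound the regret of the two kinds separately.

\emph{The regret of early pulls.}
Let $\theta$ be the supremum, over $0\le x\le L\eps$, of the total variation distance between the laws of $m$ rewards under $\P_x$ and $\P_0$. In the noisy case with $\beta=1$, \eqref{eq:tv} gives $\theta=O(L^{-3})$. In the other cases $\theta=O(mL\eps)$. So $\lambda_n\theta\to0$ in all cases. For a stopping rule $\tau\le m$ and $x\le L\eps$, conditioning on the seed gives
\[
\P_x(\tau=m)\le\P_0(\tau=m)+\theta\,\P(\tau\ge1).
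\]
By the definition of $\kappa(m)$ and~\eqref{eq:first}, this implies
\begin{equation}\label{eq:screen}
\lambda_n\sup_{x\le L\eps}\P_x(\tau=m)\le(1+o(1))\,\E[\Delta\tau].
\end{equation}
Regard $N_i(t)$ as a stopping rule for arm $i$, as in Claim~\ref{clm:stop}, and set
\[
M_t=\sum_{i\le n}\ \sup_{x\le L\eps}\P_x\big(N_i(t)\ge m\big).
\]
Choose $\eta_n\to0$ such that $F(x)\le(1+\eta_n)\alpha x^\beta$ for $x\le L\eps$, and define
\[
u_t=(1+\eta_n)\alpha\eps^\beta M_t,\qquad z_t=\min\{\sqrt L,\ u_t^{-1/\beta}\}.
\]
Then $z_t$ is nonincreasing, and $z_t^{-\beta}-L^{-\beta/2}\le u_t\le z_t^{-\beta}$. Apply~\eqref{eq:screen} to $\min\{N_i(t),m\}$ and sum over $i$. By~\eqref{eq:scale}, the regret of early pulls in the first $t$ rounds is at least $(1-o(1))\lambda_nM_t=(1-o(1))n\eps u_t$. In particular $u_t=O(1)$, so this regret is at least $n\eps(z_t^{-\beta}-o(1))$.

\emph{The number of early pulls.}
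Let $g_s$ be the probability that the pull in round $s$ is early. The expected number of pulls of arms with gap above $L\eps$ is at most $R_n/(L\eps)=O(n/L)$. By~\eqref{eq:first}, the expected number of arms opened is at most $R_n/\E\Delta=O(n\eps)$. Whether an arm is opened is independent of its gap. So the expected number of early pulls of arms with gap at most $L\eps$ is
\[
O\big(mF(L\eps)\,n\eps\big)=O(mL^\beta\lambda_n)=O(n/L).
\]
Thus $\sum_{s\le n}g_s=O(n/L)$.

\emph{The regret of late pulls.}
For $y\le z_s$, the probability that round $s$ is a late pull of an arm with gap at most $y\eps$ is at most
\[
\sum_i\P\big(\Delta_i\le y\eps,\ N_i(s)\ge m\big)\le F(y\eps)M_s\le u_sy^\beta\le(y/z_s)^\beta .
\]
Therefore
\[
\E[\Delta_{A_s};\text{ the pull is late}]\ge\eps\int_0^{z_s}\big(1-g_s-(y/z_s)^\beta\big)\,dy\ge\eps\big(\gamma z_s-g_s\sqrt L\big).
\]
Since $\sqrt L\sum_sg_s=o(n)$, summing over $s\le t$ and adding the regret of early pulls proves the lemma.
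\end{proof}

\subsection{Searching for a Good Arm}\label{sub:search}

Let $F_\eps$ be the law of $\Delta$ conditioned on $\Delta\le\eps$. Its mean is $(\gamma+o(1))\eps$ as $\eps\to0$. An ideal search with tolerance $\eps$ would return an arm whose gap has this law.

To approximate it we use an \emph{$(\eps,A)$-check}, which pulls an arm $m=\lceil A/\eps^2\rceil$ times and passes it if $S_m\le\eps m$. The check \emph{errs} if it fails an arm with gap at most $\eps$, or passes an arm with a larger gap. By~\eqref{eq:subg}, on an arm with gap $x$ it errs with probability at most
\begin{equation}\label{eq:check}
\exp\big(-A(x/\eps-1)^2/(2v)\big).
\end{equation}
Checking every arm in full is too expensive, so we interrupt the check with a stopping rule.

\begin{lemma}\label{lem:search}
Consider a noisy parametric reservoir with $\beta\ge1$. For all small $\eps$ there is a procedure $\mathrm{Search}(\eps)$ that examines new arms, halts almost surely, and returns an arm with gap $\hat\Delta$, such that as $\eps\to0$:
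\begin{enumerate}
\item the expected regret of its pulls is at most $(1+o(1))\lambda_{1/\eps^2}/F(\eps)$;
\item the total variation distance between the law of $\hat\Delta$ and $F_\eps$ is $o(1)$;
\item $\E[\hat\Delta;\hat\Delta>2\eps]=o(\eps)$.
\end{enumerate}
In particular, $\E\hat\Delta=(\gamma+o(1))\eps$.
\end{lemma}
\begin{proof}
Fix a small $\delta>0$. It suffices to prove the three statements with errors $O(\delta)$, $O(\delta)$ and $O(\delta\eps)$ for all small enough $\eps$, since we can then let $\delta$ tend to zero slowly with $\eps$.

We will find a constant $p>0$ and a stopping rule $\tau$, possibly depending on $\eps$, with the following properties. For every fixed $A\ge1$, with $m=\lceil A/\eps^2\rceil$ and $\eps\to0$,
\begin{align}
\E[\Delta\min\{\tau,m\}]&\le(1+O(\delta)+o(1))\,p\,\lambda_{1/\eps^2},\label{eq:cheap}\\
\sup_{x\le\eps}|\P_x(\tau>m)-p|&\to0.\label{eq:keep}
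\end{align}

\emph{The case $\beta>1$.}
Choose a fixed rule $\tau$ with $p=\P_0(\tau=\infty)>0$ and $\E[\Delta\tau]\le(1+\delta)p\kappa_\infty$. This gives~\eqref{eq:cheap}. For $x\le\eps$, the likelihood ratio of $m$ rewards has second moment $(1+O(\eps^2))^m=e^{O(A)}$ under $\P_0$. So for any fixed $k$, the Cauchy--Schwarz inequality gives
\[
\P_x(k<\tau\le m)\le e^{O(A)}\,\P_0(k<\tau<\infty)^{1/2}.
\]
Also $\P_x(\tau>k)\to\P_0(\tau>k)$ uniformly in $x\le\eps$, by~\eqref{eq:tv}. Letting $\eps\to0$ and then $k\to\infty$ proves~\eqref{eq:keep}.

\emph{The case $\beta=1$.}
Put $p=1$ and $\ell=\ln(1/\eps^2)$, and define checkpoints $k_j=\lceil(1+\delta)^j\sqrt\ell\,\rceil$ for $j\ge0$. Let $\tau$ be the first checkpoint $k$ at which
\[
S_k\ge k\eps+b_k,\qquad\text{where }b_k=(1+\delta)\sigma\sqrt{2k\ln\ell}.
\]
For $x\le\eps$ the rewards have variance $\sigma^2+o(1)$, and $b_k/k\to0$ uniformly over the checkpoints. By Bernstein's inequality, or the Gaussian tail bound, the probability of stopping at a given checkpoint $k$ is at most
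\[
\exp\Big(-\frac{b_k^2}{2k(\sigma^2+o(1))+2b_k/3}\Big)\le\ell^{-1-\delta}
\]
for small $\eps$. There are $O(\ell/\delta)$ checkpoints up to $m$, so~\eqref{eq:keep} holds.

For~\eqref{eq:cheap}, gaps $x\le\eps/\delta$ contribute at most $m(\eps/\delta)F(\eps/\delta)$, which stays bounded as $\eps\to0$. For $x>\eps/\delta$, put
\[
k(x)=\frac{2\sigma^2(1+\delta)^2\ln\ell}{(1-2\delta)^2x^2}.
\]
At a checkpoint $k\ge k(x)$ we have $k\eps+b_k\le(1-\delta)kx$, so $\P_x(\tau>k)\le e^{-\delta^2kx^2/(2v)}$ by~\eqref{eq:subg}. For small $\eps$, consecutive checkpoints have ratio at most $1+2\delta\le2$. Hence $\P_x(\tau>s)\le e^{-\delta^2sx^2/(4v)}$ for all $s\ge\max\{k_0,(1+2\delta)k(x)\}$. Summing over $s$,
\[
\E_x\tau\le k_0+1+(1+2\delta)k(x)+\frac{4v}{\delta^2x^2}.
\]
By~\eqref{eq:parts}, $\int_{(\eps/\delta,1]}F(dx)/x=(\alpha/2+o(1))\ell$. Multiplying the last display by $x$ and integrating over $x>\eps/\delta$ therefore gives $(1+O(\delta)+o(1))\alpha\sigma^2\ell\ln\ell$. This proves~\eqref{eq:cheap}.

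\emph{The search.}
Open a new arm and pull it $\min\{\tau,m\}$ times. Return it if $\tau>m$ and $S_m\le\eps m$; otherwise repeat with another arm. Let $a(x)$ be the probability that an arm with gap $x$ is returned when examined. By~\eqref{eq:check} and~\eqref{eq:keep},
\[
\limsup_{\eps\to0}\int\Big(1+\frac x\eps\Big)\big|a(x)-p\one\{x\le\eps\}\big|\,\frac{F(dx)}{F(\eps)}
\le\int_0^\infty(1+y)\,e^{-A(y-1)^2/(2v)}\,\beta y^{\beta-1}\,dy .
\]
Here we used $F(y\eps)/F(\eps)\to y^\beta$, with the bound $F(x)\le c_2x^\beta$ controlling large $y$. The right side tends to zero as $A\to\infty$, and we fix $A$ so that it is less than $\delta p$.

Each examined arm is then returned with probability $\int a\,dF=(1+O(\delta))pF(\eps)$. By Wald's identity, the expected regret of the search is $\E[\Delta\min\{\tau,m\}]/\int a\,dF$, and~\eqref{eq:cheap} gives the first statement. The law of $\hat\Delta$ is $a(x)F(dx)/\int a\,dF$, so the other two statements follow from the last display.
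\end{proof}

\subsection{Completing the Proof}\label{sub:finish}

\begin{theorem}\label{thm:main}
For every noisy parametric reservoir with $\beta\ge1$,
\[
R_n^*\sim\Big(\frac{(\beta+1)\lambda_n}{\alpha}\Big)^{1/(\beta+1)}n^{\gamma}.
\]
\end{theorem}
\begin{proof}
The function $z^{-\beta}+\gamma z$ is minimized at $z_*=(\beta+1)^{1/(\beta+1)}$, where it equals $z_*$. The assertion is that $R_n^*\sim z_*n\eps_n$.

For the lower bound it is enough to consider policies with $R_n\le z_*n\eps_n$. Apply Lemma~\ref{lem:trade} with $t=n$. Since $z_s\ge z_n$, we get $R_n/(n\eps_n)\ge z_n^{-\beta}+\gamma z_n-o(1)\ge z_*-o(1)$.

For the upper bound, run $\mathrm{Search}(\eps)$ with $\eps=z_*\eps_n$, and then pull the returned arm forever. The regret of the first $n$ rounds is at most that of the complete search plus $n\E\hat\Delta$. Since $\lambda_{1/\eps^2}\sim\lambda_n$, Lemma~\ref{lem:search} and~\eqref{eq:scale} bound this by $(z_*^{-\beta}+\gamma z_*+o(1))n\eps_n$.
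\end{proof}

Combining this with Theorem~\ref{thm:ucb} and Proposition~\ref{prop:sqrt}, we obtain:

\begin{corollary}\label{cor:main}
For every $\beta>0$, every noisy parametric reservoir has $R_n^*=\Theta(\rho_\beta(n))$. If $\beta=1$, then $R_n^*\sim\sigma\sqrt{2n\ln n\ln\ln n}$.
\end{corollary}

\section{Conclusions}

When even the best arms are noisy, the regret depends on where the cost of screening is paid. For $\beta>1$ it is paid on clearly weak arms, and is a constant per arm. For $\beta<1$ it is paid on arms that can barely be distinguished within the horizon. At $\beta=1$ all time scales contribute equally. Their number produces the factor $\ln n$, and the need for a good arm to survive all of them produces the factor $\ln\ln n$.

Two questions about constants remain open. For $\beta<1$ we have found only the order of the regret; there, examining arms can take a constant fraction of the horizon, and the separation into early and late pulls no longer applies. Also, our policies with optimal constants use $\mu^*$. Theorem~\ref{thm:ucb} shows that not knowing it costs at most a constant factor, and it would be interesting to determine this factor.

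\appendix

\section{Proofs from Section~\ref{sec:prelim}}\label{app:cost}

The two claims below are the first two cases of Proposition~\ref{prop:cost}.

\begin{claim}
For a noiseless reservoir, $\kappa(m)\ge1-o(1)$.
\end{claim}
\begin{proof}
Under $\P_0$ all rewards equal $1$. So $\P_0(\tau=m)$ is the probability of the set of seeds for which $\tau=m$ on the all-ones sequence. For such a seed, $\tau\ge\min\{T,m\}$ on every reward sequence, where $T$ is the time of the first zero. Since $x\,\E_x\min\{T,m\}=1-(1-x)^m$, we get $\kappa(m)\ge1-\E(1-\Delta)^m$. This tends to $1$ because $\Delta>0$ almost surely.
\end{proof}

\begin{claim}
For a noisy reservoir with $\beta>1$, we have $0<\kappa_\infty<\infty$ and $\kappa(m)\to\kappa_\infty$.
\end{claim}
\begin{proof}
By~\eqref{eq:first}, $\kappa_\infty\ge\E\Delta>0$. To see that $\kappa_\infty$ is finite, fix $h>0$ and put $w_j=\sqrt{2v(j+1+h)2^{-j}}$ for $j\ge0$. Let $\tau'$ be the first $2^j$ with $S_{2^j}\ge2^jw_j$. By~\eqref{eq:subg},
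\[
\P_0(\tau'<\infty)\le\sum_{j\ge0}e^{-(j+1+h)}\le e^{-h},
\]
and $\P_x(\tau'>2^j)\le e^{-2^jx^2/(8v)}$ whenever $x>2w_j$. With~\eqref{eq:moment}, this gives $\E[\Delta;\tau'>2^j]=O(w_j^{\beta+1})$. As $\beta>1$,
\[
\E[\Delta\tau']=\E\Delta+\sum_{j\ge0}2^j\,\E[\Delta;\tau'>2^j]<\infty .
\]
Hence $\kappa_\infty<\infty$.

Replacing $\tau$ by $\min\{\tau,m\}$ shows that $\kappa(m)\le\kappa_\infty$. For the converse, choose rules $1\le\tau_m\le m$ whose ratio is at most $\kappa(m)+1/m$, and let $f_m(x)=\P_x(\tau_m=m)$. Then
\[
f_m(0)\ge\frac{\E\Delta}{\kappa_\infty+1},
\qquad
\E[\Delta f_m(\Delta)]\le\frac{\E[\Delta\tau_m]}m\le\frac{\kappa_\infty+1}m .
\]
In particular $f_m(\Delta)\to0$ in probability. Now run $\tau_m$, and if it reaches $m$, continue by applying $\tau'$ to the subsequent rewards. Under $\P_0$ this rule never stops with probability at least $(1-e^{-h})f_m(0)$. The continuation adds $\int f_m(x)\,x\,\E_x\tau'\,F(dx)$ to the cost, which tends to zero by dominated convergence. Thus $(1-e^{-h})\kappa_\infty\le\liminf_m\kappa(m)$, and we let $h\to\infty$.
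\end{proof}

\section{Other Information Structures: Unknown Horizon}\label{app:anytime}

We now require one policy to serve for all horizons. Such a policy cannot do all of its searching at the start, and must keep tightening its tolerance. The relevant constant is
\[
C_\beta=\min_{w>0}\,(w^{-\beta}+w)=(\beta+1)\beta^{-\gamma}.
\]
It exceeds the constant $(\beta+1)^{1/(\beta+1)}$ for a known horizon by the factor $(1+1/\beta)^\gamma$. The lower bound comes from averaging Lemma~\ref{lem:trade} over horizons.

\begin{lemma}\label{lem:anylower}
For a parametric reservoir that is noiseless, or noisy with $\beta\ge1$, every policy satisfies $\limsup_nR_n/(n\eps_n)\ge C_\beta$.
\end{lemma}
\begin{proof}
Suppose that the limit superior is $c<\infty$, and fix $\theta\in(0,1)$. For large $n$, take the numbers $z_t$ from Lemma~\ref{lem:trade}, and write $z(r)=z_{\lceil rn\rceil}$. For $t=\lceil rn\rceil$ we have $t\eps_t/(n\eps_n)\to r^\gamma$, uniformly in $r\in[\theta,1]$. Hence, uniformly on this interval,
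\[
cr^\gamma\ge z(r)^{-\beta}+\gamma\int_0^rz(s)\,ds-o(1).
\]
Integrate against the measure with density $r^{-1-\gamma}$ on $[\theta,1]$ and an additional atom of mass $1/\gamma$ at $1$. This measure gives $[s,1]$ the mass $s^{-\gamma}/\gamma$ for $s\ge\theta$. Discarding nonnegative terms, we get
\[
c\Big(\ln\frac1\theta+\frac1\gamma\Big)\ge\int_\theta^1\big(z(r)^{-\beta}r^{-1-\gamma}+z(r)r^{-\gamma}\big)\,dr-o(1).
\]
With $w=z(r)r^{1-\gamma}$, the integrand equals $(w^{-\beta}+w)/r$, because $\beta(1-\gamma)=\gamma$. The integral is therefore at least $C_\beta\ln(1/\theta)$. Let $n\to\infty$ and then $\theta\to0$.
\end{proof}

For the upper bound, the policy keeps its current arm as long as that arm meets the current tolerance.

\begin{lemma}\label{lem:anyupper}
For a noisy parametric reservoir with $\beta\ge1$ and any $c>C_\beta$, some policy satisfies $\limsup_nR_n/(n\eps_n)\le c$.
\end{lemma}
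\begin{proof}
Fix $r>1$ and $q\in(0,1)$, and let $w$ minimize $w^{-\beta}+w$. Put $n_j=\lceil r^j\rceil$, $e_j=w\eps_{n_j}$ and $T_j=n_j\eps_{n_j}$. Then
\[
T_j/T_{j-1}\to r^\gamma,\qquad F(e_j)/F(e_{j-1})\to r^{-\gamma}.
\]
The policy runs in phases $j\ge j_0$, where $j_0$ is large enough that the $e_j$ are small and decreasing. In phase $j_0$ it runs $\mathrm{Search}(e_{j_0})$ and pulls the returned arm $n_{j_0}$ times. Each later phase $j$ has three steps.
\begin{enumerate}
\item With probability $q$, discard the current arm. Otherwise apply an $(e_j,\sqrt j)$-check to it, using new pulls, and discard it if it fails.
\item If the arm was discarded, replace it by the result of $\mathrm{Search}(e_j)$.
\item Pull the current arm $n_j-n_{j-1}$ times.
\end{enumerate}

Let $G_j$ be the law of the gap of the arm used in step 3, and let $D_j$ be its total variation distance from $F_{e_j}$. Steps 1 and 2 define a Markov kernel on gaps. With probability $q$ this kernel ignores its input, so it contracts total variation distances by the factor $1-q$. If the check never erred and the search returned exactly the law $F_{e_j}$, the kernel would map $F_{e_{j-1}}$ to $F_{e_j}$. Under $F_{e_{j-1}}$, the rescaled gap $\Delta/e_j$ has a continuous limit law, so by~\eqref{eq:check} the check errs with probability $o(1)$. Together with Lemma~\ref{lem:search}, this gives $D_j\le(1-q)D_{j-1}+o(1)$. Hence $D_j\to0$.

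Gaps above $2e_j$ contribute $o(e_j)$ to the mean of $G_j$. This follows from Lemma~\ref{lem:search} for a newly found arm, and from~\eqref{eq:check} for an arm that has just passed the check. So the mean of $G_j$ is $(\gamma+o(1))e_j$.

We can now bound the expected regret of each step. Step 1 costs $O(\sqrt j/e_j)$. This is $o(T_j)$, since $e_jT_j$ has order $j\ln j$ when $\beta=1$ and grows exponentially when $\beta>1$. A search takes place with probability at most $q+1-r^{-\gamma}+o(1)$, and then costs at most $(w^{-\beta}+o(1))T_j$. Step 3 costs $(\gamma w(1-1/r)+o(1))T_j$.

If $n_{J-1}<n\le n_J$, the first $n$ rounds lie within the phases up to $J$. Also $\sum_{j\le J}T_j\sim T_J/(1-r^{-\gamma})$ and $T_J\le(r^\gamma+o(1))n\eps_n$. Therefore
\[
\limsup_n\frac{R_n}{n\eps_n}\le r^\gamma\,\frac{(q+1-r^{-\gamma})\,w^{-\beta}+\gamma w\,(1-1/r)}{1-r^{-\gamma}}.
\]
As $q\to0$ and then $r\to1$, the right side tends to $w^{-\beta}+w=C_\beta$.
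\end{proof}

The two lemmas and Theorem~\ref{thm:main} give the cost of not knowing the horizon.

\begin{theorem}
For every noisy parametric reservoir with $\beta\ge1$, the infimum of $\limsup_nR_n/R_n^*$ over policies that do not depend on $n$ is $(1+1/\beta)^{\beta/(\beta+1)}$.
\end{theorem}

Finally, Lemma~\ref{lem:anylower} with $\alpha=\beta=\lambda_n=1$ proves the conjecture of Bonald and Prouti\`ere~\cite{bonald}.

\begin{corollary}
For Bernoulli arms with means uniform on $[0,1]$, every policy that does not depend on $n$ has $\limsup_nR_n/\sqrt n\ge2$.
\end{corollary}

\end{document}
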